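\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\s}{\mathbf{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\foT}{\mathfrak{T}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\ft}{\mathrm{ft}}
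\newcommand{\prin}{\mathrm{prin}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Volume forms and toric models of cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gross, Hacking and Keel which
describes cluster varieties, up to codimension two, by blowups of toric
varieties. The invariant volume form reduces the theorem to a calculation of
orders of vanishing along one divisor.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The $\cA$ and $\cX$ varieties of Fock and Goncharov \cite{FG09} are the
geometric counterparts of the cluster algebras of Fomin and Zelevinsky
\cite{FZ02}. Each is a union of algebraic tori, one for every seed. Gross,
Hacking and Keel showed that, up to codimension two, such a union can be
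built from a single seed: blow up a toric variety along certain hypersurfaces
of its boundary, and remove the proper transform of the boundary. This is the
main theorem of \cite{GHK15}, Theorem 3.9. It applies to $\cX$, to $\cA$ with
principal or very general coefficients, and to $\cA$ itself under a
coprimality hypothesis.

Their proof realizes a mutation as an elementary transformation of a
$\PP^1$-bundle, extends it over the boundaries of two toric varieties, matches
the centers, and lifts it to the blowups. In this note we prove the whole
theorem without extending a mutation to any boundary or blowup. Two birational
varieties agree up to codimension two if they have the same prime divisors, so
we only need to know which divisors lie on which seed tori. Since all these
tori have the same volume form, this can be decided from orders of vanishing.

In \S\ref{examplesection} we illustrate the idea in the smallest case, and in
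\S\ref{reviewsection} we recall the definitions. The proof occupies
\S\ref{proofsection}. The two facts we need about volume forms are in Lemma
\ref{volumelemma}, and the calculation is Lemma \ref{keylemma}. The result is
Theorem \ref{maintheorem}, where the case of general coefficients comes from
that of principal coefficients by a dimension count. Only textbook algebraic
geometry is assumed.

Much of what we use has appeared before. The local equation of the blowup in
Lemma \ref{blowuplemma} is that of \cite{GHK15}, Lemmas 3.1 and 3.5, and the
formulae in Lemma \ref{keylemma} have counterparts in Remark 2.3 and Lemma 3.6
of that paper. The closest point of view is that of Corti \cite{C23}, \S2, who
notes that it was also known to Keel. There a seed is a finite set of
valuations along which the volume form has order zero. Corti classifies these
valuations by means of toric blowups, and then obtains torus charts from
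elementary transformations. Our Lemma \ref{volumelemma} takes the place of
both steps. Its ingredients are standard, and our contribution is the
observation that they suffice. For rings of functions in the $\cA$ case, the
theorem corresponds to the mutation invariance of upper bounds, due to
Berenstein, Fomin and Zelevinsky \cite{BFZ05}. Fei \cite{F26}, Theorem 1.3,
gives a short deduction of this invariance for Laurent phenomenon algebras from
the caterpillar lemmas of \cite{LP16}. The path of three mutations which we
consider is the one in those lemmas, and goes back to \cite{FZ02}.

\medskip

The ground field $\kk$ is an arbitrary field of characteristic zero.

\section{A motivating example}
\label{examplesection}

Nothing in this section is used later. In type $A_2$, four consecutive seed
tori have coordinates
\[
(A_1',A_2),\qquad (A_1,A_2),\qquad (A_1,A_2'),\qquad (A_1'',A_2'),
\]
where $A_1A_1'=1+A_2$, $A_2A_2'=1+A_1$ and $A_1A_1''=1+A_2'$. The divisor
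$E=\{A_2=-1\}$ of the first torus is missing from the middle two, because
$A_1$ has a simple zero along it. The theorem predicts that $E$ reappears on
the fourth.

Plainly $A_2'=-1$ on $E$, so $A_1''$ is regular along $E$. It remains to see
that $A_1''$ does not vanish on $E$, and that $E$ is not contracted. One could
check both by expanding $A_1''$ in the first chart. But the four tori have, up
to sign, the same volume form
\[
\Omega=\dlog A_1\wedge\dlog A_2'=A_1''\,\frac{dA_1}{A_2'}\wedge\dlog A_1''.
\]
If $A_1''$ vanished on $E$, or if $E$ were contracted, then $\Omega$ would
vanish along $E$. This is impossible, as $E$ lies on the first torus. The
second argument works for every seed.

\section{Review of cluster varieties and their toric models}
\label{reviewsection}

Our conventions are those of \cite{GHK15}. Fix a lattice $N$ with a
skew-symmetric form $\{\cdot,\cdot\}:N\times N\to\QQ$, index sets
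$I_{\uf}\subseteq I$, and positive integers $d_i$, $i\in I$. A seed is a basis
$\s=(e_i\,|\,i\in I)$ of $N$ such that $\epsilon_{ij}:=\{e_i,e_j\}d_j$ is an
integer whenever $i$ or $j$ lies in $I_{\uf}$. Note that
$d_i\epsilon_{ij}=-d_j\epsilon_{ji}$. The mutation of $\s$ at $k\in I_{\uf}$ is
the seed
\[
e_k'=-e_k,\qquad e_j'=e_j+[\epsilon_{jk}]_+e_k\quad (j\neq k),
\]
where $[r]_+=\max(r,0)$. The sublattice $N^\circ$ spanned by the $d_ie_i$ is
unchanged by mutation. Let $M$, $M^\circ$ be the duals of $N$, $N^\circ$.
Unless we say otherwise, indices $i,j,k$ now lie in $I_{\uf}$, and we put
$v_i=\{e_i,\cdot\}\in M^\circ$.

To treat $\cX$ and $\cA$ together, define a lattice $\Lambda$ and vectors
$a_i\in\Lambda$, $b_i\in\Lambda^*$ by
\[
(\Lambda,a_i,b_i)=
\begin{cases}
(N,\ e_i,\ -d_iv_i)&\text{for }\cX,\\
(M^\circ,\ v_i,\ d_ie_i)&\text{for }\cA.
\end{cases}
\]
In both cases $b_j(a_i)=\epsilon_{ij}$, so $b_i(a_i)=0$. Mutation at $k$ changes
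the signs of $a_k$ and $b_k$, and for $j\ne k$ gives
\begin{equation}
\label{seedmutation}
a_j'=a_j+[\epsilon_{jk}]_+a_k,\qquad b_j'=b_j+[-\epsilon_{kj}]_+b_k.
\end{equation}

Let $\foT$ be the rooted tree whose vertices are the finite words in
$I_{\uf}$, with an edge from each word $w$ to each $wk$. Place an initial seed
at the root, and let $\s_{wk}$ be the mutation of $\s_w$ at $k$. To $w$ attach
a copy $T_w$ of the torus $\Spec\kk[\Lambda]$. When $w$ is understood, we write
$z^m$, $m\in\Lambda$, for its characters, and
\[
y_i=z^{a_i},\qquad f_i=1+y_i.
\]
Primes denote the same objects at $wk$. The birational map
$\mu_k:T_w\dashrightarrow T_{wk}$ is given by
\begin{equation}
\label{mutation}
(z')^m=z^mf_k^{-b_k(m)}.
\end{equation}
It is an isomorphism between the loci $f_k\neq0$ of the two tori. We use these
maps to identify all the function fields $\kk(T_w)$ with one field $F$.

The cluster variety $\cV=\cX$ or $\cA$ is obtained by gluing the $T_w$ along the
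largest open sets on which the birational maps between them are isomorphisms.
In other words, two points are identified exactly when they have the same local
ring in $F$. The result need not be separated. Given a finite subtree of $\foT$
containing the root and its neighbors, $\cV^{\ft}\subseteq\cV$ denotes the union
of the corresponding tori.

\begin{remark}
\label{standardremark}
We recall two standard properties of \eqref{mutation}.

(1) \emph{Mutation preserves the volume form}
$\Omega=\dlog z^{m_1}\wedge\dots\wedge\dlog z^{m_\ell}$, where
$m_1,\dots,m_\ell$ is a basis of $\Lambda$. Indeed,
$\dlog (z')^m=\dlog z^m-b_k(m)(y_k/f_k)\dlog z^{a_k}$, and this substitution has
determinant $1$ because $b_k(a_k)=0$.

(2) \emph{Mutation is an involution}, in the sense that $T_{wkk}$ and $T_{wkkj}$
have the same coordinate rings in $F$ as $T_w$ and $T_{wj}$ respectively.
Indeed, let $\sigma$ be the automorphism $m\mapsto m-b_k(m)a_k$ of $\Lambda$.
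Applying \eqref{seedmutation} and \eqref{mutation} twice gives
$(z'')^m=z^{\sigma(m)}$, $\sigma(a_j'')=a_j$ and $b_j''=b_j\circ\sigma$.
\end{remark}

\begin{construction}
Given $w$, take the toric variety with torus $T_w$ whose fan consists of $0$ and
the rays $\RR_{\ge0}b_i$. For $b_i\neq0$, let $D_i$ be the corresponding toric
divisor, write $b_i$ as $r_i>0$ times a primitive vector, and let
$Z_i\subseteq D_i$ be the subscheme $f_i^{r_i}=0$. Blow up the scheme-theoretic
union of the $Z_i$ and remove the proper transform of the toric boundary. The
result is denoted $U_{\s_w,\cV}$. It contains $T_w$, and so has function field
$F$.

In the $\cA$ case the $D_i$ are distinct and $r_i=1$. In the $\cX$ case several
$D_i$ may coincide. An index with $b_i=0$ contributes no ray and no center, and
$\mu_i$ is then an isomorphism.
\end{construction}

\begin{construction}
The variety $\cA_{\prin}$ is the $\cA$ variety of the lattice $N\oplus M^\circ$
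with the form
\[
\{(n_1,m_1),(n_2,m_2)\}=\{n_1,n_2\}+\langle n_1,m_2\rangle-\langle n_2,m_1\rangle.
\]
Its initial seed consists of the vectors $(e_i,0)$ and $(0,d_i^{-1}e_i^*)$ for
$i\in I$, both with multiplier $d_i$. Only the $(e_i,0)$ with $i\in I_{\uf}$ are
unfrozen. Thus $\Lambda=M^\circ\oplus N$, and at every vertex
\[
a_i=(v_i,e_i),\qquad b_i=(d_ie_i,0).
\]
As the $b_i$ vanish on $0\oplus N$, the characters $z^{(0,n)}$ define compatible
morphisms from $\cA_{\prin}$ and from each $U_{\s_w,\cA_{\prin}}$ to
$T_M=\Spec\kk[N]$. The fibres of $\cA_{\prin}$, $\cA_{\prin}^{\ft}$ and
$U_{\s_w,\cA_{\prin}}$ over $t\in T_M$ are written $\cA_t$, $\cA_t^{\ft}$ and
$U_{\s_w,\cA_t}$.
\end{construction}

\begin{definition}
We call $\cV$ \emph{totally coprime} if at every vertex the $f_i$ are pairwise
coprime in $\kk[\Lambda]$.
\end{definition}

For $\cA$, the $f_i$ are the exchange binomials up to monomial factors. So $\cA$
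is totally coprime when its initial seed is totally coprime in the sense of
\cite{GHK15}, Definition 3.7, i.e., when the exchange binomials of every seed are
pairwise coprime.

\section{The divisors of a cluster variety}
\label{proofsection}

\subsection{Divisors and volume forms}

By a \emph{model} of $F$ we mean an integral $\kk$-scheme $Y$ of finite type with
function field $F$, in which distinct points have distinct local rings in $F$.
The last condition holds for separated schemes, and it holds for $\cV^{\ft}$ by
construction. We identify a prime divisor $E\subset Y$ with its local ring
$\cO_E\subset F$, and write $\cP(Y)$ for the set of prime divisors. A birational
map is an \emph{isomorphism outside codimension two} if it identifies open subsets
of the source and target whose complements have codimension at least two.

\begin{lemma}
\label{modellemma}
If $Y$, $Y'$ are models of $F$ with $\cP(Y)=\cP(Y')$, then $Y\dashrightarrow Y'$
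is an isomorphism outside codimension two.
\end{lemma}

\begin{proof}
Since the schemes are of finite type, points of $Y$ and $Y'$ with the same local
ring have neighborhoods which are identified by the birational map. So the points
whose local rings occur on both models form isomorphic open subsets of $Y$ and
$Y'$. These contain all points of codimension at most one.
\end{proof}

\begin{lemma}
\label{volumelemma}
Let $T$, $T'$ be split tori with the same function field $F$ and the same volume
form $\Omega$, and let $E\in\cP(T)$.
\begin{enumerate}
\item If every character of $T'$ has order zero along $E$, then $E\in\cP(T')$.
\item Every character $y$ of $T'$ satisfies $\ord_E(1+y)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The hypothesis makes $T\dashrightarrow T'$ regular on an open set meeting
$E$. There it pulls back a nowhere vanishing top form to a nowhere vanishing top
form, so it is \'etale. Hence $E$ is not contracted, and dominates a prime divisor
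$E'$ of $T'$. Now $\cO_{E'}\subseteq\cO_E$ are discrete valuation rings of the same
field, so they are equal.

(2) We may assume $\ord_E(1+y)>0$, so that $\ord_E(y)=0$ and $y\ne1$. Choose
characters $\chi_2,\dots,\chi_\ell$ of $T'$ which together with $y$ form a basis of
the character lattice over $\QQ$. Then for some integer $c\neq0$,
\[
c\,\Omega=\dlog y\wedge\bigwedge_{p\ge2}\dlog\chi_p
=\frac{1+y}{y}\Big(\dlog(1+y)\wedge\bigwedge_{p\ge2}\dlog\chi_p\Big).
\]
If $h$ is a local equation of $E$ and $g\in F^\times$, then
$\dlog g-\ord_E(g)\,dh/h$ is regular along $E$. As $dh\wedge dh=0$, the form in
parentheses has at most a simple pole along $E$. But $\Omega$ has order zero along
$E$, so $0\ge\ord_E(1+y)-1$.
\end{proof}

\subsection{Cluster varieties in codimension one}

Let $\cV$ be $\cX$ or $\cA$, the second case including $\cA_{\prin}$. By Remark
\ref{standardremark}, (1), Lemma \ref{volumelemma} applies to any two seed tori.
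This gives a test for a divisor to lie on a neighbor of $T_w$.

\begin{lemma}
\label{testlemma}
Fix $w$ and $j$, and let $E$ be a prime divisor of any seed torus. If
\begin{equation}
\label{test}
\ord_E(f_j)>0\quad\text{and}\quad \ord_E(z^m)=b_j(m)\ \text{ for all }m\in\Lambda,
\end{equation}
then $E\in\cP(T_{wj})$. Conversely, every $E\in\cP(T_{wj})\setminus\cP(T_w)$
satisfies \eqref{test}.
\end{lemma}

\begin{proof}
In both statements $\ord_E(f_j)>0$; in the second this is because $\mu_j$ is an
isomorphism where $f_j\ne0$. So $\ord_E(f_j)=1$ by Lemma \ref{volumelemma}, (2).
By \eqref{mutation}, the second condition in \eqref{test} now says that all
characters of $T_{wj}$ have order zero along $E$. By Lemma \ref{volumelemma}, (1),
this is equivalent to $E\in\cP(T_{wj})$.
\end{proof}

Collect the divisors of $T_w$ and its neighbors into the set
\[
S_w=\cP(T_w)\cup\bigcup_j\cP(T_{wj}).
\]

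\begin{lemma}
\label{keylemma}
If $\cV$ is totally coprime, then $S_w$ is independent of $w$.
\end{lemma}

\begin{proof}
It suffices to show $S_w\subseteq S_{wk}$ for all $w$ and $k$, since $S_{wkk}=S_w$
by Remark \ref{standardremark}, (2). The divisors of $T_{wk}$ and of $T_w=T_{wkk}$
lie in $S_{wk}$. So let $E\in\cP(T_{wj})\setminus\cP(T_w)$ with $j\ne k$. Then $E$
satisfies \eqref{test} at $w$, and we only have to verify \eqref{test} at $wk$.

We have $\ord_E(y_k)=b_j(a_k)=\epsilon_{kj}$, and we claim that
\[
\ord_E(f_k)=-[-\epsilon_{kj}]_+.
\]
This is clear if $\epsilon_{kj}\ne0$. If $\epsilon_{kj}=0$, then $\mu_j$ fixes $y_j$
and $y_k$, so $f_j$ and $f_k$ are coprime regular functions on $T_{wj}$. The first
vanishes on $E$, so the second does not, which proves the claim. Now
\eqref{mutation} and \eqref{seedmutation} give
\[
\ord_E\big((z')^m\big)=b_j(m)+[-\epsilon_{kj}]_+b_k(m)=b_j'(m).
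\]
Since $\sgn\epsilon_{jk}=-\sgn\epsilon_{kj}$, they also give
\[
y_j'=y_j\,y_k^{[\epsilon_{jk}]_+}(1+y_k)^{-\epsilon_{jk}}
=y_j\big(1+y_k^{\sgn\epsilon_{kj}}\big)^{-\epsilon_{jk}}.
\]
Either $\epsilon_{jk}=0$, or $y_k^{\sgn\epsilon_{kj}}$ vanishes along $E$. In both
cases $y_j'|_E=y_j|_E=-1$, that is, $\ord_E(f_j')>0$.
\end{proof}

The blowup enters only through its local equation.

\begin{lemma}
\label{blowuplemma}
If $\cV$ is totally coprime, then $\cP(U_{\s_w,\cV})=S_w$.
\end{lemma}

\begin{proof}
Let $b$ be the primitive generator of a ray of the fan, and let $J$ be the set of
$i$ with $b_i\in\ZZ_{>0}b$. Put $R=\kk[\ker b]$, and choose $x=z^m$ with $b(m)=1$.
The toric chart of the ray is $\Spec R[x]$. By coprimality, the center there has
ideal $(x,g)$, where $g=\prod_{i\in J}f_i^{r_i}\in R$. The blowup is
$\{\alpha x=\beta g\}\subset\PP^1\times\Spec R[x]$, and the proper transform of the
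boundary is $\{\beta=0\}$. So $U_{\s_w,\cV}$ is covered by $T_w$ and one chart
\begin{equation}
\label{chart}
H=\Spec R[x,x']/(xx'-g)
\end{equation}
for each ray.

The locus $x\ne0$ in $H$ is $T_w$. For $i\in J$ put $g_i=g/f_i^{r_i}$. By
\eqref{mutation}, $T_{wi}=\Spec R[(x'/g_i)^{\pm1}]$, so the locus $x'g_i\ne0$ in $H$
is the locus $g_i\ne0$ in $T_{wi}$. At a point of $H$ outside all these loci, either
$x=x'=g=0$, or $x$ and two of the $f_i$, $i\in J$, vanish. At a point of $T_{wi}$
lying neither in $T_w$ nor in the locus $g_i\neq0$, we have $f_i=g_i=0$. By
coprimality, all these conditions have codimension at least two. Hence
$\cP(H)=\cP(T_w)\cup\bigcup_{i\in J}\cP(T_{wi})$. Now take the union over the rays,
recalling that $T_{wi}=T_w$ if $b_i=0$.
\end{proof}

We can now prove \cite{GHK15}, Theorem 3.9.

\begin{theorem}
\label{maintheorem}
Let $w,w'$ be vertices of the finite subtree of $\foT$ used to define $\cV^{\ft}$.
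The birational maps
\[
U_{\s_w,\cV}\dashrightarrow U_{\s_{w'},\cV}\dashrightarrow\cV^{\ft}
\]
induced by mutation are isomorphisms outside codimension two in each of the
following cases:
\begin{enumerate}
\item $\cV=\cX$ or $\cV=\cA_{\prin}$.
\item $\cV=\cA$, and the initial seed is totally coprime.
\item $\cV=\cA_t$, and $t$ avoids a countable union of proper closed subsets of
$T_M$, independent of $w$, $w'$ and the subtree.
\end{enumerate}
In these cases the three schemes are $S_2$, and the maps identify their rings of
regular functions.
\end{theorem}

\begin{proof}
In case (1), the $a_i$ are linearly independent at every vertex. So for $i\ne j$ the
locus $f_i=f_j=0$ is a fibre of the surjective homomorphism $(y_i,y_j):T_w\to\Gm^2$,
and has codimension two. Thus $\cV$ is totally coprime in cases (1) and (2). Let $S$
be the common value of the $S_w$, given by Lemma \ref{keylemma}. Every divisor of
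every seed torus lies in $S$, and every element of $S$ lies on the torus of the root
or of one of its neighbors. So $\cP(\cV^{\ft})=S$. Lemmas \ref{blowuplemma} and
\ref{modellemma} now give (1) and (2).

For (3), let $n=\rank N$ and fix the subtree. Let $Y$ range over $\cA_{\prin}^{\ft}$
and the $U_{\s_w,\cA_{\prin}}$ with $w$ in the subtree. These are finitely many
integral schemes of dimension $2n$. Let $W$ be their largest common open subscheme,
and $W^\circ\subseteq W$ the intersection of the seed tori of the subtree. Then
$\dim(Y\setminus W^\circ)\le2n-1$, and $\dim(Y\setminus W)\le2n-2$ by (1). Apply the
theorem on the dimension of fibres (\cite{H77}, Ex.\ II.3.22) to the components of
these complements. For $t$ in a dense open subset of $T_M$ we get
\[
\dim(Y_t\setminus W^\circ_t)\le n-1,\qquad \dim(Y_t\setminus W_t)\le n-2,
\]
whereas every component of $Y_t$ has dimension at least $n$. By the first inequality
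$W_t^\circ$ is dense in each $Y_t$, so the identifications along $W_t$ represent the
birational maps of the statement. By the second, these are isomorphisms outside
codimension two. There are countably many finite subtrees, and (3) follows.

Finally, each scheme in the statement is covered by tori and hypersurfaces
$xx'=g$ in the product of $\bA^2$ with a torus, by \eqref{chart} and its
specialization at $t$. It is therefore $S_2$, and its regular functions extend
uniquely over closed subsets of codimension at least two.
\end{proof}

As in \cite{GHK15}, Corollary 3.11, one deduces the following, with no coprimality
hypothesis.

\begin{corollary}[The Laurent phenomenon]
Let $\cV=\cX$ or $\cA$. A character $z^m$ of $T_w$ with $b_i(m)\ge0$ for all
$i\in I_{\uf}$ is a Laurent polynomial on every seed torus. In particular this holds
for the cluster variables of $\cA$.
\end{corollary}

\begin{proof}
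Such a character is regular on the toric variety, and hence on $U_{\s_w,\cV}$. For
$\cX$ and $\cA_{\prin}$, the theorem shows that it is regular on every seed torus. For
$\cA$, apply this to $z^{(m,0)}$ on $\cA_{\prin}$ and restrict to the fibre over the
identity of $T_M$, where the mutations of $\cA_{\prin}$ become those of $\cA$.
\end{proof}

\begin{remark}
The familiar example of type $A_3$ without frozen variables shows why Lemma
\ref{keylemma} needs coprimality. Take a seed with $A_1A_1'=A_3A_3'=1+A_2$. Both $A_1$
and $A_3$ vanish along the divisor $A_2=-1$ of the torus with coordinates
$(A_1',A_2,A_3')$. By \eqref{test}, this divisor lies neither on the initial torus nor
on any of its neighbors.
\end{remark}

\end{document}
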